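\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Isom}{{\rm Isom}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\Speh}{{\rm Speh}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\JL}{{\rm JL}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title{The spherical spectrum of lattices of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
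We show that the spherical spectrum of a torsion-free cocompact lattice does not determine its representation spectrum in simple Lie groups of arbitrarily large rank. This answers a question of Bhagwat and Rajan in higher rank. There are examples in the split group $\PSL(n,\R)$ for every $n$ divisible by $8$. For $n$ divisible by $4$ and prime to $3$ we obtain closed manifolds covered by $\SL(n,\C)/\mathrm{SU}(n)$ that are isospectral for every invariant differential operator on functions, but have different Betti numbers.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns closed manifolds $M=\Gamma\backslash X$, where $X$ is the symmetric space of a simple Lie group $G$ of rank at least two. The \emph{spherical spectrum} of $M$ is the joint spectrum, with multiplicities, of all invariant differential operators acting on functions on $M$. It refines the Laplace spectrum, and it records the multiplicities of the spherical representations in $L^2(\Gamma\backslash G)$. Bhagwat and Rajan asked whether the spherical spectrum of a compact locally symmetric space of non-compact type determines $\Gamma$ up to representation equivalence in the isometry group of $X$ (see \cite{BR}, and \cite{BPR} for this formulation). We prove that the answer is negative in two families of unbounded rank. Theorem \ref{realtheorem} provides, for every $n$ divisible by $8$, two torsion-free cocompact lattices in $\PSL(n,\R)$ that have the same spherical spectrum and are not representation equivalent in $\Isom(X)$. Theorem \ref{complextheorem} provides such lattices in $\PSL(n,\C)$ for every $n$ divisible by $4$ and prime to $3$. In the second family the two manifolds have different Betti numbers in degree $n^2/4$.

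Representation equivalent lattices give quotients that are isospectral on forms of every degree \cite{DG}, and the standard isospectral locally symmetric spaces of non-compact type arise from such lattices (for example, \cite{Vi,Su,LSV,McR}). For hyperbolic surfaces, and even for hyperbolic $2$-orbifolds, the spectrum on functions does determine the representation (see \cite{Pe,Ra2,DR2}). For flat manifolds it does not determine the Betti numbers \cite{DR1}. The closest earlier work is that of Bartel and Page \cite{BP}, who answered the question in rank one by finding hyperbolic $3$-orbifolds that are isospectral on functions and not on $1$-forms. We know of no earlier counterexample in a simple group of higher rank, or in a split real simple group.

Our lattices come from division algebras and, as in \cite{Vi}, are conjugate in the adelic group. Their spectra can then differ only through automorphic representations that admit a self-twist. For quaternion algebras this principle is due to Labesse and Langlands \cite{LL} and was applied to isospectrality by Rajan \cite{Ra1}. The idea of excluding self-twists of a given archimedean type by means of Hecke characters is that of \cite{BP}. In degree greater than two a representation with a quadratic self-twist comes from $\GL(n/2)$ over a quadratic extension $L$, and such representations cannot be listed. We use only their central characters, evaluated at one torsion element of $L^\times/F^\times$, where $F$ is the base field. A congruence condition that couples the two ramified places of the algebra turns this into an obstruction to sphericity. The lattices are distinguished by a conjugacy class that is selective in the sense of \cite{CF} in the real case, and by one cohomological representation in the complex case.

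\section{Definitions and notation}
\label{notationsec}
In what follows $n=2m$ is divisible by $4$, and $F$ is either $\Q$ or an imaginary quadratic field, with adeles $\A=F_\infty\times\A_f$. We write $\|\cdot\|$ for the normalized absolute value of a local field. Let $G=\PGL(n,F_\infty)$, let $G_c$ be the image of $\mathrm{O}(n)$ or $\mathrm{U}(n)$, and let $X=G/G_c$. If $\Gamma\subset G$ is a cocompact lattice and $\Lambda$ is an irreducible unitary representation of $G$, then $\mult(\Gamma,\Lambda)$ is the multiplicity of $\Lambda$ in $L^2(\Gamma\backslash G)$. We call $\Lambda$ \emph{spherical} if it has a non-zero $G_c$-fixed vector. The spherical spectrum of $\Gamma\backslash X$ is given by the numbers $\mult(\Gamma,\Lambda)$ for spherical $\Lambda$. Lattices $\Gamma,\Gamma'$ are \emph{representation equivalent} in a group $H$ if $L^2(\Gamma\backslash H)\cong L^2(\Gamma'\backslash H)$. By induction in stages, equivalence in $G$ or in its identity component implies equivalence in $\Isom(X)$.

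Let $S$ be a set of two finite places of $F$, and let $D$ be the central division algebra over $F$ with invariants $1/n$ and $-1/n$ at these places and $0$ elsewhere. We identify $D_\infty$ with the algebra of $n\times n$ matrices, and we denote the reduced norm by $\nu$. Let $\OO$ be a maximal order and put $\widehat\OO^\times=\prod_{v<\infty}\OO_v^\times$. For $v\in S$ let $\PP_v$ be the maximal ideal of $\OO_v$ and let $\dd_v=\OO_v/\PP_v$. This is an extension of degree $n$ of the residue field $\F_{q_v}$ of $F_v$. The map $\nu$ induces the norm on residue fields and maps $1+\PP_v$ onto the principal units of $F_v$. Conjugation by a uniformizer of $D_v$ acts on $\dd_v$ by $x\mapsto x^{q_v^a}$, where $a$ is prime to $n$ and hence odd.

By a \emph{level} we mean an open subgroup $K\subset D^\times(\A_f)$ such that $K/(K\cap F^\times)$ is compact, and such that $K$ contains $1+\PP_v$ for $v\in S$ and $\OO_v^\times$ for finite $v\notin S$. For $g\in D^\times(\A_f)$ let $\Gamma_g$ be the image in $G$ of $D^\times\cap gKg^{-1}$. It is a cocompact lattice. The compact space
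$$
Y_K=D^\times\backslash D^\times(\A)/F_\infty^\times K
$$
is a finite union of $G$-orbits, the orbit of $g$ being $\Gamma_g\backslash G$. By strong approximation and the equality $\nu(D^\times)=F^\times$, the reduced norm identifies the set of orbits with
$$
C_K=\A^\times/F^\times F_\infty^\times\nu(K).
$$
An \emph{automorphic representation} $\pi=\pi_\infty\otimes\pi_f$ of $D^\times$ will mean an irreducible summand of $L^2(D^\times\backslash D^\times(\A)/F_\infty^\times)$.

We will use the following known results. Parameters are those of the local Langlands correspondence \cite{HT}, and $\Sp(e)$ is the $e$-dimensional representation of the $\SL(2)$ factor of the Weil--Deligne group.

\begin{enumerate}
\item[(A)] \cite{SZ,BH} Let $v\in S$, and let $\pi_v$ be an irreducible representation of $D_v^\times$ trivial on $1+\PP_v$. Its restriction to $\OO_v^\times$ is the sum, without multiplicities, of one Galois orbit of characters of $\dd_v^\times$. Let $f$ be the length of the orbit and let $e=n/f$. Let $F'\subset D_v$ be any unramified extension of $F_v$ of degree $f$, with centralizer $B$. Then $\pi_v$ is induced from the character $\theta\circ\nu_B$ of $B^\times(1+\PP_v)$, where $\nu_B$ is the reduced norm of $B$ and $\theta$ is a tame character of $F'^\times$ with $f$ distinct conjugates. Every such $\theta$ occurs. The discrete series $\JL(\pi_v)$ of $\GL(n,F_v)$ that corresponds to $\pi_v$ has parameter
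\begin{equation}
\label{tameeq}
\rho\otimes\Sp(e),\qquad \rho=\Ind_{F'}^{F_v}(\theta\mu),
\end{equation}
where $\mu$ is unramified and $\mu^2=1$.

\item[(B)] \cite[Theorem 5.1]{Ba} Automorphic representations of $D^\times$ occur with multiplicity one. There is an injection $\pi\mapsto\Pi$ into the discrete automorphic representations of $\GL(n,\A)$, compatible with twists, such that $\Pi_v\cong\pi_v$ for $v\notin S$. For $v\in S$ one has $\Pi_v=\pm\JL(\pi_v)$ in the Grothendieck group modulo properly induced representations. A discrete $\Pi$ trivial on $F_\infty^\times$ lies in the image if, for each $v\in S$, the class of $\Pi_v$ in this quotient is non-zero.

\item[(C)] \cite{MW} Every discrete $\Pi$ is $\Speh(\tau,k)$ for a unique divisor $k$ of $n$ and a unique unitary cuspidal representation $\tau$ of $\GL(n/k,\A)$, and every pair $(\tau,k)$ occurs. Here $\Pi_v$ is the Langlands quotient of the representation induced from $\tau_v\|\cdot\|^{(k-1)/2}\otimes\cdots\otimes\tau_v\|\cdot\|^{(1-k)/2}$. Each $\tau_v$ is generic and unitary. It is therefore induced from unitary discrete series twisted by characters $\|\cdot\|^s$ with $-1/2<s<1/2$ (see \cite{Ta,Vo}).

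\item[(D)] \cite[Ch.~3, Theorems 4.2 and 5.1]{AC} Let $L/F$ be a quadratic extension with character $\omega$ and non-trivial automorphism $c$. Base change gives a bijection from the cuspidal representations $\tau\cong\tau\otimes\omega$ of $\GL(d,\A)$ to the pairs $\{\sigma,\sigma^c\}$ of distinct cuspidal representations of $\GL(d/2,\A_L)$. In particular such $\tau$ exist only for even $d$. At every place $w\mid v$, the restriction of the parameter of $\tau_v$ to $L_w$ is the sum of the parameters of $\sigma_w$ and $(\sigma^c)_w$.
\end{enumerate}

\section{Self-twists}
In this section we express the difference between the spectra of $\Gamma_1$ and $\Gamma_h$ in terms of self-twists. We then attach a Hecke character to each quadratic self-twist and compute its local components.

Fix a level $K$. For a character $\omega$ of $C_K$ let $A_\omega$ be multiplication by the function $\omega\circ\nu$. If $R$ denotes right translation, then
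\begin{equation}
\label{commuteeq}
R(g)A_\omega=\omega(\nu(g))A_\omega R(g),\qquad g\in D^\times(\A).
\end{equation}
By multiplicity one, $A_\omega$ maps the space of $\pi$ to the space of $\pi\otimes\omega$. It commutes with $G$ and $K$. Thus, if $\pi\cong\pi\otimes\omega$, it acts on $\pi_f^K$, and we let $t(\pi,\omega)$ be its trace there.

\begin{lemma}
\label{differencelemma}
For $h\in D^\times(\A_f)$ and every $\Lambda$,
$$
\mult(\Gamma_1,\Lambda)-\mult(\Gamma_h,\Lambda)
=\frac{1}{\# C_K}\sum_{\omega\neq1}\bigl(1-\omega(\nu(h))^{-1}\bigr)
\sum_{\substack{\pi\cong\pi\otimes\omega\\ \pi_\infty\cong\Lambda}}t(\pi,\omega),
$$
where $\omega$ runs over the non-trivial characters of $C_K$.
\end{lemma}
\begin{proof}
We compute the trace of $A_\omega$ on the finite-dimensional space $\mathrm{Hom}_G(\Lambda,L^2(Y_K))$ in two ways. The decomposition of $Y_K$ into orbits gives $\sum_g\omega(\nu(g))\mult(\Gamma_g,\Lambda)$, with $\nu(g)$ running over $C_K$. The decomposition into the spaces $\pi_f^K$, which $A_\omega$ permutes, gives the inner sum in the statement. Now apply Fourier inversion on $C_K$.
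\end{proof}

\begin{lemma}
\label{locallemma}
Let $\pi_f^K\neq0$, let $\Pi=\Speh(\tau,k)$ correspond to $\pi$, and let $v\in S$. Let $\rho$ and $e$ be as in \eqref{tameeq}. Then either $k=1$ and $\tau_v$ has parameter $\rho\otimes\Sp(e)$, or $k=e$ and $\tau_v$ has parameter $\rho$.
\end{lemma}
\begin{proof}
The span of the properly induced representations is graded by cuspidal support. By (B), the cuspidal support of $\Pi_v$ is therefore the segment $\rho\|\cdot\|^j$, $j=(1-e)/2,\dots,(e-1)/2$. By (C), it is also the union of $k$ consecutive shifts of the cuspidal support of $\tau_v$. Hence $e=ke'$, and the cuspidal support of $\tau_v$ consists of the $\rho\|\cdot\|^{kj}$ with $j=(1-e')/2,\dots,(e'-1)/2$. If $k=1$, the only generic representation with this support is $\JL(\pi_v)$. If $k>1$, no two of its members are adjacent, so the discrete series in (C) are supercuspidal. Then $k(e'-1)/2<1/2$, and $e'=1$.
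\end{proof}

Now let $\omega$ be a quadratic character of $C_K$, with field $L$. The infinite place splits in $L$, and we assume that neither place of $S$ splits. Let $\pi\cong\pi\otimes\omega$ with $\pi_f^K\neq0$, and write $\Pi=\Speh(\tau,k)$. Then $\tau\cong\tau\otimes\omega$ by the uniqueness in (C). Choose $\sigma$ as in (D), and let $\eta$ be the $k$-th power of the central character of $\sigma$. This is a Hecke character of $L$.

\begin{lemma}
\label{etalemma}
For $v\in S$ let $w$ be the place of $L$ above $v$, and use the notation of {\rm (A)}.
\begin{enumerate}
\item[(i)] We have $\rho=\Ind_{L_w}^{F_v}\rho_1$ for a representation $\rho_1$ with $\eta_w=(\det\rho_1)^e$. If $k>1$, then $\rho_1$ is the parameter of $\sigma_w$.
\item[(ii)] Assume that $L_w/F_v$ is unramified, and let $\chi$ be a character of $\dd_v^\times$ occurring in $\pi_v$. Then $f$ is even. Moreover, there is an $\F_{q_v}$-embedding $\iota$ of the residue field of $L_w$ into $\dd_v$ such that $\eta_w(x)=\chi(\iota(\bar x))$ for all units $x$ of $L_w$.
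\item[(iii)] Assume that $\pi_\infty$ is spherical. Let $\zeta\in L^\times$ be a unit at all finite places not above $S$, with the same absolute value at the two infinite places. Then $\prod_{v\in S}\eta_w(\zeta)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). By Lemma \ref{locallemma} and (D), the parameter of $\sigma_w$ is $\rho_1\otimes\Sp(e)$ if $k=1$ and $\rho_1$ if $k=e$, where $\rho|_{L_w}=\rho_1\oplus\rho_1^c$. In both cases $\eta_w=(\det\rho_1)^e$. As $\rho$ is irreducible, Frobenius reciprocity gives $\rho=\Ind\,\rho_1$.

(ii). By (i), $f=\dim\rho$ is even, so we may regard $L_w$ as a subfield of $F'$. The restriction of $\rho$ to $L_w$ is the sum of the irreducible representation $\Ind_{F'}^{L_w}(\theta\mu)$ and its conjugate, and $\rho_1$ is one of the two. On the units of $L_w$ their determinants are $\theta$ and $\theta\circ c$. The characters in $\pi_v$ are the conjugates of the composite of $\theta$ with the norm from $\dd_v$ to the residue field of $F'$. This norm is the $e$-th power on the residue field of $L_w$, and the claim follows from (i).

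(iii). If $v\notin S$ and $\Pi_v$ is spherical, then so is $\tau_v$, by (C) and the Iwasawa decomposition. Thus $\eta$ is unramified at the finite places not above $S$, and its infinite components have the form $\|\cdot\|^s$ and $\|\cdot\|^{s'}$. Their product is the central character of $\pi_\infty$, so $s+s'=0$. The claim now follows from $\eta(\zeta)=1$.
\end{proof}

\section{The real case}
In this section $F=\Q$ and $n$ is divisible by $8$. We first choose an element $\gamma$, and we then build the algebra and the level around it. Lemma \ref{selectivelemma} shows that the conjugacy class of $\gamma$ meets only one of the two lattices, and Lemma \ref{realtracelemma} shows that the spherical spectra are nevertheless equal.

Let $N\geq8$ be the largest power of $2$ dividing $n$. Let $L=\Q(\sqrt{13})$, with character $\omega$, and let $\alpha,\alpha'=(13\pm3\sqrt{13})/2$. Then $\alpha$ has trace and norm $13$. The ring $\Z[\alpha]$ has index $3$ in the ring of integers of $L$, and $3$ splits in $L$. Put
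\begin{equation}
\label{polyeq}
P_t(x)=(x^m+tx+\alpha)(x^m+tx+\alpha')=(x^m+tx)^2+13(x^m+tx)+13.
\end{equation}

\begin{lemma}
\label{primelemma}
There exist a non-zero $t\in13\Z$ and infinitely many primes $q$ such that $P_t$ is irreducible modulo $q$, $q\equiv5\pmod{13}$, and $q\equiv-1$ modulo $N$ and modulo every odd prime $\ell\leq n+1$ other than $13$.
\end{lemma}
\begin{proof}
First regard $t$ as a variable. The roots of $x^m+tx+\alpha$ form the fibers of the map $t=-(x^m+\alpha)/x$ of degree $m$. Its monodromy at infinity is an $(m-1)$-cycle, so its monodromy group is doubly transitive. Its other critical points are the $m$ solutions of $(m-1)x^m=\alpha$. They are simple and have the distinct critical values $-m\alpha/((m-1)x)$. So the group contains a transposition and equals $S_m$. The critical values satisfy $t^m=m^m(\alpha/(m-1))^{m-1}$. Since $\alpha$ and $\alpha'$ are distinct positive numbers, the two factors of $P_t$ have no common finite branch point. Their splitting fields over $\C(t)$ are therefore linearly disjoint, and $P_t$ has Galois group $S_m\times S_m$ over $\C(t)$.

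Let $\Omega$ be the cyclotomic field whose conductor is the product of the moduli in the statement. It contains $L$. By Hilbert's irreducibility theorem \cite[Ch.~12 and 13]{FJ} there is a non-zero $t\in13\Z$ for which $P_t$ has Galois group $S_m\times S_m$ over $\Omega$. The congruences define an automorphism of $\Omega$, which is non-trivial on $L$ because $5$ is not a square modulo $13$. Its extensions to the splitting field of $P_t$ over $\Omega$ induce all the permutations that interchange the roots of the two factors. One of these is an $n$-cycle, and Chebotarev's theorem gives the primes $q$.
\end{proof}

Fix such $t$ and $q$. Then $q\equiv3\pmod4$, and $q$ is inert in $L$. Let $E=\Q(\gamma)$, where $\gamma^m+t\gamma+\alpha=0$. The polynomial $P_t$ is Eisenstein at $13$. Thus $E$ has degree $n$, contains $L$, is totally ramified at $13$, and is inert at $q$. Take $S=\{13,q\}$. Then $E$ splits $D$, so we may assume that $E\subset D$ and $\gamma\in\OO$. As $\nu(\gamma)=13$, the element $\gamma$ is a uniformizer of $D_{13}$ and lies in $\OO_\ell^\times$ for $\ell\neq13$.

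Choose surjective homomorphisms
$$
r_{13}:\OO_{13}^\times\to\dd_{13}^\times\to\Z/8,\qquad r_q:\OO_q^\times\to\dd_q^\times\to\Z/N,
$$
and let $r=(r_{13},r_q)$ on $\widehat\OO^\times$. The two kernels are normal in $D_{13}^\times$ and $D_q^\times$. We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{lemma}
\label{rlemma}
\begin{enumerate}
\item[(i)] The map $r_{13}$ vanishes on the units of $E_{13}$. The map $r_q$ vanishes on every unit whose square lies in $\Z_q$, and $r_q(\gamma)$ is odd.
\item[(ii)] If $b\in D_{13}^\times$ and $\omega_{13}(\nu(b))=(-1)^i$, then $r_{13}([b,\gamma^s])=4is$ for all $s\geq0$.
\item[(iii)] If $b\in D_q^\times$ and $\omega_q(\nu(b))=(-1)^j$, then $r_q([b,\gamma])=((-1)^j-1)r_q(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). The units of $E_{13}$ have residues in $\F_{13}^\times$, whose index $(13^n-1)/12$ in $\dd_{13}^\times$ is divisible by $8$. If a unit has its square in $\Z_q$, the order of its residue divides $2(q-1)$, and so is not divisible by $8$. Since $4N$ divides $q^n-1$, this residue is an $N$-th power. Finally, the residue of $\gamma$ at $q$ is not a square, because its norm $13$ is not a square modulo $q$.

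(ii). Write $b=b_0\gamma^u$ with $b_0$ a unit. Since $13$ is a norm from $L$, we have $i\equiv r_{13}(b_0)\pmod2$. Conjugation by $\gamma$ multiplies $r_{13}$ by an odd power of $13$, that is, by $5$. Hence $r_{13}([b,\gamma^s])=(1-5^s)r_{13}(b_0)=4is$.

(iii). The valuation of $b$ has the parity of $j$, and $q\equiv-1\pmod N$. So conjugation by $b$ multiplies $r_q$ by $(-1)^j$.
\end{proof}

Embed $\gamma$ diagonally in $D^\times(\A_f)$, and define
\begin{equation}
\label{realKeq}
K_0=r^{-1}\{(0,0),(4,N/2)\},\qquad K=K_0\gamma^{\Z}.
\end{equation}
The group $K_0$ is normalized by $\gamma$, and it contains $-1$ and $13\gamma^{-n}$ by Lemma \ref{rlemma}(i). Hence $K$ is a level and contains $\pm13^\Z$. Fix $h\in\OO_{13}^\times$ with $r_{13}(h)$ odd, so that $\omega(\nu(h))=-1$. Our two lattices are $\Gamma_1$ and $\Gamma_h$.

\begin{lemma}
\label{realtorsionlemma}
The groups $\Gamma_1$ and $\Gamma_h$ are torsion-free and lie in $\PSL(n,\R)$.
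\end{lemma}
\begin{proof}
Let $g\in\{1,h\}$, and let $\beta\in D^\times$ satisfy $g^{-1}\beta g=k\gamma^s$ with $k\in K_0$. The rational number $13^{-s}\nu(\beta)=\nu(k)$ is a unit at every prime, so it is $\pm1$. It is a fourth power modulo $13$, while $-1$ is not. Hence $\nu(\beta)=13^s>0$, which proves the second assertion.

Suppose that $\beta\notin\Q$ and $\beta^\ell=a\in\Q$ for a prime $\ell$. Note that $a$ is a unit outside $13$. Since $D_{13}$ and $D_q$ are division algebras, $\Q(\beta)$ has only one place above each of $13$ and $q$.

Assume that $\ell$ is odd. If $a$ is not an $\ell$-th power in $\Q$, then $\Q(\beta)$ has degree $\ell$, so $\ell\mid n$. Then $q\not\equiv0,1\pmod\ell$, so $a$ is an $\ell$-th power in $\Q_q$, a contradiction. If $a$ is an $\ell$-th power in $\Q$, then $\Q(\beta)$ is the $\ell$-th cyclotomic field and $\ell\leq n+1$. This is also impossible: $13$ splits in that field if $\ell=3$, and $q$ is not a primitive root modulo $\ell$ if $\ell>3$.

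Assume that $\ell=2$. After multiplying $\beta$ by a power of $13$ we have $a\in\{-1,-13,13\}$. Since $-1$ is a square in $\Q_{13}$ and $-13$ is a square in $\Q_q$, we must have $a=13$, and so $s=m$. Write $\sqrt{13}=u\gamma^m$, where $u$ is a unit of $E_{13}$. By the Skolem--Noether theorem, the component of $g^{-1}\beta g$ at $13$ is $b\sqrt{13}\,b^{-1}$ for some $b\in D_{13}^\times$. Thus $k_{13}=bub^{-1}[b,\gamma^m]$, and Lemma \ref{rlemma} gives $r_{13}(k)=0$. The same lemma gives $r_q(k)=r_q(\beta)-mr_q(\gamma)=N/2$. This contradicts $k\in K_0$.
\end{proof}

\begin{lemma}
\label{selectivelemma}
The image of $\gamma$ in $G$ lies in $\Gamma_1$ and is not conjugate in $G$ to any element of $\Gamma_h$.
\end{lemma}
\begin{proof}
The first assertion holds by \eqref{realKeq}. Suppose that $\beta\in D^\times\cap hKh^{-1}$ is conjugate in $\GL(n,\R)$ to $z\gamma$ with $z\in\R^\times$. By \eqref{polyeq}, the reduced characteristic polynomial of $\beta$ has constant term $13z^n$ and linear coefficient $13tz^{n-1}\neq0$. Hence $z\in\Q$. As $\nu(\beta)$ is a power of $13$, we have $z\in\pm13^\Z\subset K$, and we may assume that $z=1$. Then $\beta=d\gamma d^{-1}$ with $d\in D^\times$. Put $b=h^{-1}d\in D^\times(\A_f)$. We have
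\begin{equation}
\label{signeq}
\omega(\nu(b))=-1.
\end{equation}
Also $[b,\gamma]$ lies in $K$ and has reduced norm $1$, so $[b,\gamma]\in K_0$. We will contradict \eqref{signeq} by showing that $\omega_\ell(\nu(b_\ell))=1$ for every prime $\ell$.

Let $i$ and $j$ be attached to $b_{13}$ and $b_q$ as in Lemma \ref{rlemma}. If $j$ were odd, then $r_q([b,\gamma])$ would be congruent to $2$ modulo $4$. This is impossible because $4$ divides $N/2$. So $j$ is even and $r_q([b,\gamma])=0$. By \eqref{realKeq} we then have $4i=r_{13}([b,\gamma])=0$ in $\Z/8$, so $i$ is even. This settles $\ell=13$ and $\ell=q$.

If $\ell$ splits in $L$, then $\omega_\ell=1$. Finally, let $\ell\neq q$ be inert in $L$. Then $\ell\neq3$, so the subring $\Z_\ell[\alpha]$ of $\Z_\ell[\gamma]$ is the ring of integers of $L_\ell$. Write $\OO_\ell=\mathrm{End}(\mathcal L)$ for a lattice $\mathcal L\subset\Q_\ell^n$. Both $\mathcal L$ and $b_\ell^{-1}\mathcal L$ are stable under $\gamma$, and so are modules over $\Z_\ell[\alpha]$. The index of their intersection in each of them is therefore a power of $\ell^2$. Hence $\nu(b_\ell)$ has even valuation, as required.
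\end{proof}

\begin{lemma}
\label{realtracelemma}
Let $\omega'$ be a non-trivial character of $C_K$. If $\pi\cong\pi\otimes\omega'$ and $\pi_\infty$ is spherical, then $t(\pi,\omega')=0$.
\end{lemma}
\begin{proof}
We may assume that $\pi_f^K\neq0$. Then $\pi_{13}$ is trivial on $\ker r_{13}$ and $\pi_q$ is trivial on $\ker r_q$.

We first show that $\omega'=\omega$. The character $\omega'$ corresponds to an even Dirichlet character modulo $13q$. Its $q$-part has order a power of $2$, so it is trivial or the Legendre symbol modulo $q$, which is odd. The Galois orbits of characters of $\Z/8$ have length at most $2$. The orbit in $\pi_{13}$ is stable under multiplication by $\omega'\circ\nu$. So the $13$-part of $\omega'$ is trivial or the Legendre symbol modulo $13$, which is even. It follows that $\omega'=\omega$, and that $f=2$ and $e=m$ for $\pi_{13}$.

Next we apply Lemma \ref{etalemma}(iii) with $\zeta=\sqrt{13}$. The factor at $q$ is $1$, by Lemma \ref{etalemma}(ii) and Lemma \ref{rlemma}(i). Hence
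\begin{equation}
\label{etaoneeq}
\eta_w(\zeta)=1,\qquad\text{where $w\mid13$.}
\end{equation}
We claim that $\pi_{13}(\gamma^m)$ is the scalar $\eta_w(\zeta)$. The operator $\pi_{13}(\gamma^2)$ commutes with $\pi_{13}(\gamma)$ and with $\pi_{13}(\OO_{13}^\times)$, so it is a scalar. By Lemma \ref{rlemma}(i) we have $\pi_{13}(\gamma^m)=\pi_{13}(\zeta)$. Since $4\mid n$, we can choose the unramified quadratic extension $F'$ in (A) so that it commutes with $\zeta$. Then $\nu_B(\zeta)=(-13)^{m/2}$. As $m/2$ is even, we obtain
$$
\pi_{13}(\gamma^m)=\theta(13)^{m/2}.
$$
On the other hand, Lemma \ref{etalemma}(i) gives $\Ind_{F'}^{\Q_{13}}(\theta\mu)=\Ind_{L_w}^{\Q_{13}}\xi$ for a character $\xi$ with $\eta_w=\xi^m$. Comparing determinants at $13$ gives $\xi(13)=\pm\theta(13)$. Therefore $\eta_w(\zeta)=\xi(13)^{m/2}=\theta(13)^{m/2}$, which proves the claim.

By the claim and \eqref{etaoneeq}, the component of $\gamma^m$ at $13$ acts trivially on $\pi_f^K$. The same is true of $\gamma^m$ itself and of its components outside $S$. So the component of $\gamma^m$ at $q$ acts trivially as well. Its image under $r$ is $(0,N/2)$. Hence
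$$
\pi_f^K=\pi_f^{K'},\qquad K'=r^{-1}\bigl(\{0,4\}\times\{0,N/2\}\bigr)\gamma^\Z.
$$
Since $r([h,\gamma])=(4,0)$ by Lemma \ref{rlemma}(ii), the element $h$ normalizes $K'$. Thus $R(h)$ is an automorphism of $\pi_f^K$. It anticommutes with $A_\omega$ by \eqref{commuteeq}, and so $t(\pi,\omega)=0$.
\end{proof}

\begin{theorem}
\label{realtheorem}
Let $n$ be divisible by $8$ and let $X=\SL(n,\R)/\mathrm{SO}(n)$. The groups $\Gamma_1$ and $\Gamma_h$ are torsion-free cocompact lattices in $\PSL(n,\R)$. The closed orientable manifolds $\Gamma_1\backslash X$ and $\Gamma_h\backslash X$ have the same spherical spectrum, but $\Gamma_1$ and $\Gamma_h$ are not representation equivalent in $\Isom(X)$.
\end{theorem}
\begin{proof}
The first assertion is Lemma \ref{realtorsionlemma}, and the spherical spectra agree by Lemmas \ref{differencelemma} and \ref{realtracelemma}. Let $H=\Isom(X)$. For a cocompact lattice $\Gamma\subset H$, the trace of $\varphi\in C_c^\infty(H)$ on $L^2(\Gamma\backslash H)$ is
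$$
\int_{\Gamma\backslash H}\sum_{\beta\in\Gamma}\varphi(x^{-1}\beta x)\,dx.
$$
The union of the conjugacy classes that meet $\Gamma$ is closed, and it is the support of this distribution. So if $\Gamma_1$ and $\Gamma_h$ were representation equivalent, the image of $\gamma$ would be conjugate in $H$ to some $\beta\in\Gamma_h$. Now $H$ is generated by $G$ and the inverse transpose, and every matrix is conjugate to its transpose. Hence the image of $\gamma$ would be conjugate in $G$ to $\beta$ or $\beta^{-1}$, contrary to Lemma \ref{selectivelemma}.
\end{proof}

Every automorphism of $\PSL(n,\R)$ is induced by an isometry of $X$, so the two lattices remain inequivalent after an automorphism is applied to either one. We have not determined whether these two manifolds are distinguished by their Laplace spectra on forms. The manifolds of the next section are.

\section{The complex case}
In this section $n$ is divisible by $4$ and prime to $3$, and we construct two manifolds with the same spherical spectrum and different Betti numbers.

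Let $F=\Q(\sqrt{-15})$. This field has class number $2$ and units $\pm1$, and its Hilbert class field is $L=\Q(\sqrt{-3},\sqrt5)$. Let $\omega$ be the character of $L/F$. The field $L$ has class number $1$. Its unit group is generated by $-1$, a primitive cube root of unity $\zeta$, and $\varepsilon=(1+\sqrt5)/2$. The primes $2$ and $17$ split in $F$. Let $v_1\mid2$ and $v_2\mid17$ be places of $F$, and take $S=\{v_1,v_2\}$. Both are inert in $L=F(\zeta)$, and we denote the places above them by $w_1$ and $w_2$.

The residue fields at $w_1$ and $w_2$ are $\F_4$ and $\F_{289}$. Each of $\zeta$ and $\varepsilon$ generates $\F_4^\times$. The group $\F_{289}^\times$ has order $9\cdot32$, so $\zeta$ is a cube there. The element $\varepsilon$ is not a cube there: we have $\varepsilon^{18}=-1$ in $\F_{289}$, while $\varepsilon^{12}=144\varepsilon+89\neq1$, so the order of $\varepsilon$ is divisible by $9$.

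Let $r_1:\OO_{v_1}^\times\to\dd_{v_1}^\times$ be the reduction map, and let $\mu_3\subset\dd_{v_1}^\times$ be the subgroup of order $3$. Choose a surjection $r_2:\OO_{v_2}^\times\to\dd_{v_2}^\times\to\mu_3$, and define the level
\begin{equation}
\label{complexKeq}
K=\{k\in\widehat\OO^\times: r_1(k)=r_2(k)\}.
\end{equation}
Since $\F_2^\times$ is trivial and every element of $\F_{17}^\times$ is a cube, $\nu(K)$ consists of all the unit ideles. So $C_K$ is the class group of $F$, and its non-trivial character is $\omega$. Let $h$ be a uniformizer of $D_{v_2}$. Then $\omega(\nu(h))=-1$, and $hKh^{-1}$ is defined by $r_1=r_2^{-1}$. Lemma \ref{differencelemma} becomes
\begin{equation}
\label{complexdiffeq}
\mult(\Gamma_1,\Lambda)-\mult(\Gamma_h,\Lambda)=\sum_{\substack{\pi\cong\pi\otimes\omega\\ \pi_\infty\cong\Lambda}}t(\pi,\omega).
\end{equation}
If $\pi$ is unramified at the finite places outside $S$ and trivial on $1+\PP_v$ for $v\in S$, then $\pi_f^K$ is a sum of lines. There is one line for each pair of characters $\chi_i$ of $\dd_{v_i}^\times$ occurring in $\pi_{v_i}$ such that
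\begin{equation}
\label{matcheq}
\chi_2=(\chi_1\circ r_2)^{-1}.
\end{equation}

\begin{lemma}
\label{complextorsionlemma}
The groups $\Gamma_1$ and $\Gamma_h$ are torsion-free.
\end{lemma}
\begin{proof}
Suppose that $\beta\in\OO^\times$ satisfies $r_1(\beta)=r_2(\beta)^{\pm1}$ and that its image in $G$ has prime order $\ell$. Then $\beta^\ell=\pm1$. If $\ell=2$, then $D$ contains $F(\sqrt{-1})$, which is impossible because $v_2$ splits in this field. If $\ell$ is odd, we may assume that $\beta$ has order $\ell$. The kernel of $r_1$ is a pro-$2$ group, so $r_1(\beta)\in\mu_3$ has order $\ell$, and $\ell=3$. But $9$ divides $\#\dd_{v_2}^\times$, so $r_2(\beta)=1$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{complexsphericallemma}
If $\pi\cong\pi\otimes\omega$ and $\pi_f^K\neq0$, then $\pi_\infty$ is not spherical.
\end{lemma}
\begin{proof}
Choose $\chi_1$ and $\chi_2$ as in \eqref{matcheq}. By Lemma \ref{etalemma}(ii) the orbit of $\chi_2$ has even length, so $\chi_2\neq1$. Thus $\chi_2$ has order $3$, and $\chi_1$ is non-trivial on $\mu_3$. The same lemma now gives $\eta_{w_1}(\zeta)\neq1$ and $\eta_{w_2}(\zeta)=1$. The claim follows from Lemma \ref{etalemma}(iii).
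\end{proof}

For the next lemma we recall the irreducible unitary representations of $G=\PGL(n,\C)$ with non-zero $(\mathfrak g,G_c)$-cohomology \cite{En,VZ}. They are indexed by the ordered partitions $(n_1,\dots,n_d)$ of $n$. The representation $\Lambda(n_1,\dots,n_d)$ is unitarily induced from the character
$$
\bigotimes_i\,(\det/|\det|)^{k_i},\qquad k_i=\sum_{j>i}n_j-\sum_{j<i}n_j,
$$
of the Levi subgroup $\prod_i\GL(n_i,\C)$. Its cohomology vanishes in degrees less than $\sum_{i<j}n_in_j$ and is one-dimensional in that degree.

\begin{lemma}
\label{cohomologylemma}
There is exactly one $\pi$ such that $\pi\cong\pi\otimes\omega$, $\pi_f^K\neq0$, and $\pi_\infty$ has non-zero cohomology in some degree at most $m^2$. It satisfies $\pi_\infty\cong\Lambda(m,m)$ and $t(\pi,\omega)=\pm2$.
\end{lemma}
\begin{proof}
Let $\pi$ have these three properties, and write $\pi_\infty=\Lambda(n_1,\dots,n_d)$ and $\Pi=\Speh(\tau,k)$. The parameter of $\pi_\infty$ is the sum of the characters $(z/|z|)^{k_i}\|z\|^j$ with $j=(1-n_i)/2,\dots,(n_i-1)/2$, and the $k_i$ are distinct. By (C), it is also the sum of $k$ consecutive shifts of the parameter of $\tau_\infty$, whose exponents lie strictly between $-1/2$ and $1/2$. Comparing the largest exponents attached to $k_i$ gives $|n_i-k|<1$. So $n_i=k$ for all $i$, and the cohomology begins in degree $n(n-k)/2$. By (D), $n/k$ is even, so $k\leq m$. Our assumption on the degree forces $k=m$.

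Hence $\pi_\infty=\Lambda(m,m)$, and $\sigma$ is a Hecke character $\xi$ of $L$. Identify $L_\infty$ with $\C\times\C$ as an $F_\infty$-algebra. Exactly one of $\xi$ and $\xi^c$, say $\xi$, satisfies
\begin{enumerate}
\item[(a)] $\xi_\infty(z,z')=(z/|z|)^m(z'/|z'|)^{-m}$.
\end{enumerate}
Let $\xi_i$ be the restriction of $\xi$ to the units at $w_i$. By Lemma \ref{etalemma}(i) and (A), $\xi_i$ is tame, and the characters in $\pi_{v_i}$ are the two distinct conjugates of the composite of $\xi_i$ with the norm. In view of \eqref{matcheq} we obtain:
\begin{enumerate}
\item[(b)] $\xi$ is unramified at the finite places other than $w_1$ and $w_2$, and $\xi_1$ and $\xi_2$ have order $3$.
\end{enumerate}

Conversely, let $\xi$ satisfy (a) and (b), and let $\tau$ correspond to $\{\xi,\xi^c\}$ in (D). Since $L/F$ is unramified, $\tau$ is unramified at the finite places outside $S$. Since $\xi_i^c=\xi_i^{-1}\neq\xi_i$, the component $\tau_{v_i}$ is supercuspidal, with parameter $\rho=\Ind\,\xi_{w_i}$. The component of $\Speh(\tau,m)$ at $v_i$ is the Zelevinsky dual of the discrete series with parameter $\rho\otimes\Sp(m)$, so the two agree up to sign modulo properly induced representations. By (B), $\Speh(\tau,m)$ comes from an automorphic representation $\pi\cong\pi\otimes\omega$ of $D^\times$, and $\pi_\infty=\Lambda(m,m)$.

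By (A), $\pi_{v_i}$ contains two characters $\chi_i^{\pm1}$ of order $3$. The restriction of $\chi_1$ to $\mu_3$ is $\xi_1^{\pm m}$, which is non-trivial because $3\nmid m$. So \eqref{matcheq} holds for exactly two of the four pairs, and these are inverse to each other. Thus $\pi_f^K$ is the sum of two lines. The involution $A_\omega$ commutes with $\widehat\OO^\times$, so it preserves each line. The product of uniformizers at $v_1$ and $v_2$ interchanges the lines, and it commutes with $A_\omega$ by \eqref{commuteeq}. Hence $A_\omega$ is a scalar on $\pi_f^K$, and $t(\pi,\omega)=\pm2$.

It remains to show that exactly one $\xi$ satisfies (a) and (b). As $L$ has class number $1$, such characters correspond to the pairs $(\xi_1,\xi_2)$ of characters of order $3$ for which $\xi_\infty\xi_1\xi_2$ is trivial on $-1$, $\zeta$ and $\varepsilon$. There is no condition from $-1$. The two complex images of $\zeta$ are inverse to each other and $3\nmid 2m$, so $\xi_\infty(\zeta)$ is a primitive cube root of unity. Since $\xi_2(\zeta)=1$, the condition from $\zeta$ is satisfied by exactly one $\xi_1$. Finally, $\xi_\infty(\varepsilon)=1$ because $m$ is even, and $\xi_1(\varepsilon)\neq1$. Since $\varepsilon$ is not a cube at $w_2$, the condition from $\varepsilon$ is satisfied by exactly one $\xi_2$.
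\end{proof}

\begin{theorem}
\label{complextheorem}
Let $n$ be divisible by $4$ and prime to $3$, and let $X=\SL(n,\C)/\mathrm{SU}(n)$. Then $M=\Gamma_1\backslash X$ and $M'=\Gamma_h\backslash X$ are closed orientable manifolds with the same spherical spectrum. Their Betti numbers satisfy $b_j(M)=b_j(M')$ for $j<n^2/4$, and
$$
|b_{n^2/4}(M)-b_{n^2/4}(M')|=2.
$$
In particular, $M$ and $M'$ are not isospectral on forms of degree $n^2/4$, and $\Gamma_1$ and $\Gamma_h$ are not representation equivalent in $\Isom(X)$.
\end{theorem}
\begin{proof}
The quotients are manifolds by Lemma \ref{complextorsionlemma}, and they are orientable because $G$ is connected. Their spherical spectra agree by \eqref{complexdiffeq} and Lemma \ref{complexsphericallemma}. Matsushima's formula \cite[Ch.~VII]{BW} and \eqref{complexdiffeq} give
$$
b_j(M)-b_j(M')=\sum_{\pi\cong\pi\otimes\omega}t(\pi,\omega)\dim H^j(\mathfrak g,G_c;\pi_\infty).
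$$
By Lemma \ref{cohomologylemma}, this is $0$ for $j<m^2$ and $\pm2$ for $j=m^2$. The last assertion follows from Hodge theory and \cite{DG}.
\end{proof}

The smallest cases of Theorem \ref{complextheorem} are as follows.
$$
\begin{array}{lcccc}
\toprule
n&4&8&16&20\\
\midrule
\text{rank of $X$}&3&7&15&19\\
\dim X&15&63&255&399\\
\text{first degree with $b_j(M)\neq b_j(M')$}&4&16&64&100\\
\bottomrule
\end{array}
$$

\end{document}
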